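\documentclass[leqno]{amsart}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\si{{\sigma}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of finite time extinction for NLS]{A short proof of
finite time extinction for damped nonlinear Schr\"odinger equations in
1D and 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
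We give a short proof of the results of Carles and Ozawa on the
nonlinear Schr\"odinger equation with sublinear damping, posed on a
compact manifold or with a harmonic potential, in dimension one or two.
Uniqueness, finite time extinction and the uniform second order bound
all follow from a single $L^\infty$ estimate, and no higher order energy
is needed. In 2D, the argument gives extinction for all data in the
energy space, with no smallness assumption and no extra condition on the
power nonlinearity.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In \cite{CaOz15}, Carles and Ozawa studied the Cauchy problem
\begin{gather}
i\d_t u+\frac12\Delta u=V(x)u+\lambda|u|^{2\si_1}u-ia|u|^{2\si_2}u
-ib\frac{u}{|u|^\alpha},\quad t\ge0,\ x\in M,\label{eq:main}\\
u_{\mid t=0}=u_0.\label{eq:ci}
\end{gather}
They showed that the last term drives the solution to zero in finite
time, for all finite energy data in 1D, and for more regular data of
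small mass in 2D when $1/2\le\si_1\le3/2$. This extended the work of
Carles and Gallo \cite{CaGa11}, where the two-dimensional result concerns
$H^2$ data and $V=\lambda=a=0$. For $\lambda=a=0$, B\'egout and D\'iaz
have since treated Euclidean domains, complex coefficients and source
terms by means of maximal monotone operators
\cite{Be20,BeDi20,BeDi22}. In these papers, extinction in 2D is deduced
from an $H^2$ estimate, because Nash inequality turns an $H^1$ bound into
exponential decay only. When $\lambda\ne0$, this estimate is the hardest
part of \cite{CaOz15}: it requires a modified second order energy and
the Br\'ezis--Gallou\"et inequality.

The purpose of this note is to show that it can be avoided. We reprove
the results of \cite{CaOz15}, and three hypotheses disappear from the
two-dimensional extinction theorem:
\begin{itemize}
\item the smallness of the mass,
\item the second order regularity of the datum,
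\item the condition $1/2\le\si_1\le3/2$.
\end{itemize}
We work in the framework of \cite{CaOz15}.

\begin{assumption}\label{hyp:main}
Let $d\in\{1,2\}$, $\lambda\in\R$, $a\ge0$, $b,\si_1,\si_2>0$ and
$0\le\alpha\le1$. One of the following holds:
\begin{itemize}
\item $M$ is a smooth compact Riemannian manifold of dimension $d$, with
no boundary, and $V\in C^\infty(M;\R)$;
\item $M=\R^d$ and $V(x)=\sum_{j=1}^d\omega_j^2x_j^2$ with $\omega_j>0$.
In this case, $\alpha\le1/2$ if $d=2$.
\end{itemize}
\end{assumption}

For $j=1,2$, let $\Sigma^j=H^j(M)$ if $M$ is compact. If $M=\R^d$, let
$\Sigma^j$ be the space defined by the norm
$\|v\|_{\Sigma^j}^2=\|v\|_{H^j}^2+\||x|^jv\|_{L^2}^2$. The energy space
is $\Sigma=\Sigma^1$.

\begin{definition}[Weak solution]\label{def:weak}
A function $u\in C(\R_+;L^2(M))\cap L^\infty(\R_+;\Sigma)$ is a (global)
weak solution if \eqref{eq:main} holds in the sense of distributions on
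$(0,\infty)\times M$. Here $u/|u|^\alpha$ stands for a measurable
function $F$ which equals this quotient where $u\ne0$. Where $u=0$, we
require $F=0$ if $\alpha<1$, and $|F|\le1$ if $\alpha=1$.
\end{definition}

\begin{theorem}\label{theo:exist}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(i)] $\si_1<2/d$;
\item[(ii)] $\lambda\ge0$;
\item[(iii)] $\lambda<0$, $a>0$ and $\si_2>\si_1$.
\end{itemize}
Then for each $u_0\in\Sigma$ there is exactly one weak solution to
\eqref{eq:main}--\eqref{eq:ci}.
\end{theorem}

As checked in Section~\ref{sec:prelim}, every weak solution obeys the
dissipation law
\begin{equation}\label{eq:mass}
\frac{d}{dt}\|u(t)\|_{L^2}^2=-2a\int_M|u|^{2\si_2+2}-2b\int_M|u|^{2-\alpha}.
\end{equation}

\begin{corollary}\label{cor:one}
If $d=1$ and $\alpha>0$, the solution given by Theorem~\ref{theo:exist}
vanishes identically after a finite time.
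\end{corollary}

\begin{theorem}\label{theo:two}
Let $d=2$, $u_0\in\Sigma$, and let $u$ be given by
Theorem~\ref{theo:exist}.\\
(1) For some $C>0$, we have $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}e^{-Ct}$ for
all $t\ge0$.\\
(2) If $\alpha>0$, there is $T>0$ such that $u(t)=0$ for all $t\ge T$.\\
(3) If $u_0\in\Sigma^2$, then $u\in L^\infty(\R_+;\Sigma^2)$.
\end{theorem}

These statements contain Theorem~1.5, Corollary~1.6 and Theorem~1.7 of
\cite{CaOz15} (we refer throughout to the arXiv version). There, (2) is
obtained for $1/2\le\si_1\le3/2$, $\|u_0\|_{\Sigma^2}\le R$ and
$\|u_0\|_{L^2}\le\eta_R$, with $\eta_R$ small. The condition $\alpha>0$ is
implicit in that statement, and it is necessary
(Remark~\ref{rem:alpha}).

The proof rests on the estimate
\[
\|u(t)\|_{L^\infty}\le C\big(\|u(t)\|_{L^2}B(t)^5\big)^\theta,
\qquad \sup_{t\ge0}\int_t^{t+1}B<\infty,
\]
valid for any weak solution and any small $\theta>0$. It says that, on
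average in time, a two-dimensional solution behaves like a
one-dimensional one: its supremum is bounded by a positive power of its
mass. Since $\int|u|^{2-\alpha}\ge\|u\|_{L^2}^2\|u\|_{L^\infty}^{-\alpha}$,
extinction then follows from \eqref{eq:mass} in a few lines. The same
estimate controls the $L^2$ distance between two solutions. This gives
uniqueness, without the Yudovich argument used in \cite{CaOz15}, and it
gives (3), by comparing $u$ with its translates in time.

The only dispersive input is the linear $L^4$ Strichartz estimate. We
apply it at frequency $N$ on time intervals of length $1/N$. This
device, and the use of $L^p_tL^\infty_x$ bounds for uniqueness on
surfaces, are taken from Burq, G\'erard and Tzvetkov \cite{BGT}. What
appears to be new is to retain a power of the mass in the bound, and to
insert the result in \eqref{eq:mass}. The existence proof keeps the plan
of \cite{CaGa11,CaOz15} (regularization, then compactness as in
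\cite{GV85}), with the modified energy of \cite{AnSp10,AnCaSp15}. We
truncate all the nonlinearities, so that no local Cauchy theory in
$\Sigma$ is required. The proof of (1) is the one in \cite{CaOz15}.

\begin{remark}
Two points of \cite{CaOz15} are completed along the way. The $H^2$ bound
derived in Section~5 of that paper grows with time and assumes
$1/2\le\si_1\le3/2$, so it is weaker than (3). Also, the proof of
uniqueness in 2D uses $\|u\|_{L^{2p\si_1}}^{2\si_1}=O(p)$ as
$p\to\infty$, whereas an $H^1$ bound gives $O(p^{\si_1})$, which suffices
only for $\si_1\le1$. Below, both statements are proved for all the
values of $\si_1$ allowed in Theorem~\ref{theo:exist}.
\end{remark}

\section{Existence and a priori estimates}\label{sec:exist}

\subsection{Preliminaries}\label{sec:prelim}

Replacing $u$ with $e^{-ict}u$ adds the constant $c$ to $V$, so we assume
from now on that $V\ge1$. Set $(u\mid v)=\int_Mu\bar v$. The following
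facts are classical. The operator $H=-\frac12\Delta+V\ge1$ is
self-adjoint, with domain $\Sigma^2$ and form domain $\Sigma$. The
quantities $\|Hv\|_{L^2}$ and $(Hv\mid v)^{1/2}$ are equivalent norms on
these two spaces. The space $\Sigma$ embeds compactly into $L^2$, and
continuously into $L^p$ for $2\le p<\infty$.

We use three Gagliardo--Nirenberg inequalities \cite{Ni59}, which pass
from $\R^d$ to compact manifolds by a partition of unity:
\begin{align}
\|v\|_{L^\infty}^2&\lesssim\|v\|_{L^2}\|v\|_{H^1}
&&(d=1),\label{eq:GN1}\\
\int_M|v|^{q+s}&\lesssim\|v\|_{H^1}^s\int_M|v|^q
&&(d=2,\ q\ge1,\ s\ge0),\label{eq:GN2}\\
\|v\|_{L^\infty}^{q+2}&\lesssim\|v\|_{H^2}^2\int_M|v|^q
&&(d=2,\ q=2\text{ or }4).\label{eq:GN3}
\end{align}
Write \eqref{eq:main} as $i\d_tu=Hu+G(u)$, where $G(u)$ includes the
choice of $F$ if $\alpha=1$. With $P=1+2\max(\si_1,\si_2)$ and the
convention $0^0=1$, we have $|G(u)|\lesssim|u|^{1-\alpha}+|u|^P$. On
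$\R^d$, this function need not be square integrable, so we introduce a
weight:
\[
w=1\ \text{ if $M$ is compact},\qquad
w=\langle x\rangle\ \text{ if }M=\R,\qquad
w=\langle x\rangle^{1/8}\ \text{ if }M=\R^2,
\]
where $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{lemma}\label{lem:G}
If $\|v\|_\Sigma\le K$ and $|\psi|\le|v|^{1-\alpha}+|v|^P$, then
$\|w^{-1}\psi\|_{L^2}\le C(K)$, and in particular
$\|\psi\|_{\Sigma^*}\le C(K)$. If $M=\R^2$, then also
$\|\psi\|_{L^2}^2\le C(K)+2\|v\|_{L^1}$.
\end{lemma}

\begin{proof}
The term $|v|^P$ is bounded in $L^2$ by Sobolev embedding. If
$M\ne\R^2$, use $|v|^{1-\alpha}\le1+|v|$ and $w^{-1}\in L^2$. If
$M=\R^2$, then $|v|^{2-2\alpha}\le|v|+|v|^2$ because $\alpha\le1/2$, and
$\int w^{-2}|v|\le\|\langle x\rangle^{-5/4}\|_{L^2}\|\langle x\rangle v\|_{L^2}$.
\end{proof}

Thus a weak solution satisfies $\d_tu\in L^\infty(\R_+;\Sigma^*)$, and
the equation holds in $\Sigma^*$ for almost all $t$. Recall that if
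$z\in L^\infty(\R_+;\Sigma)$ and $\d_tz\in L^\infty(\R_+;\Sigma^*)$, then
$\|z\|_{L^2}^2$ is Lipschitz in time, and
\begin{equation}\label{eq:chain}
\frac{d}{dt}\|z\|_{L^2}^2=2\RE\langle\d_tz,z\rangle_{\Sigma^*,\Sigma}
\end{equation}
(see \cite[Chapter~III, Lemma~1.2]{Te77}). The choice $z=u$ gives
\eqref{eq:mass}.

\subsection{The truncated equation}

For $n\ge1$ and $s\ge0$, set
\begin{gather*}
f_n(s)=\lambda s^{2\si_1}(1-s/n)_+,\qquad k_n(s)=a\min(s,n)^{2\si_2},\\
g_n(s)=k_n(s)+b\max(s,1/n)^{-\alpha}.
\end{gather*}
Choose $u_{0,n}\in\Sigma^2$ converging to $u_0$ in $\Sigma$, and consider
\begin{equation}\label{eq:approx}
i\d_tu_n=Hu_n+f_n(|u_n|)u_n-ig_n(|u_n|)u_n,\qquad u_n(0)=u_{0,n}.
\end{equation}
The nonlinearity is globally Lipschitz on the Hilbert space $L^2$, and
the datum is in the domain of $H$. By standard semigroup theory
\cite[Section~4.3]{CaHa98}, \eqref{eq:approx} therefore has a solution
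$u_n\in C(\R_+;\Sigma^2)\cap C^1(\R_+;L^2)$.

\begin{proposition}\label{prop:apriori}
Under {\rm(i)}, {\rm(ii)} or {\rm(iii)}, the sequence $(u_n)$ is bounded
in $L^\infty(\R_+;\Sigma)$.
\end{proposition}

\begin{proof}
We drop the index $n$, on which no constant will depend, and evaluate
functions of $s$ at $s=|u|$. Let $D(t)=\int_Mg|u|^2$. Since
$\frac{d}{dt}\|u\|_{L^2}^2=-2D$,
\begin{equation}\label{eq:D}
\sup_{t\ge0}\|u(t)\|_{L^2}^2+\int_0^\infty D(t)\,dt\le C.
\end{equation}
Put $h=f+k/\si_2$ and $\gamma=g-ik/\si_2$, so that
$\d_tu=-i(Hu+hu)-\gamma u$. The energy
\[
E(t)=(Hu\mid u)+2\int_M\int_0^{|u|}h(s)s\,ds\,dx
\]
satisfies $E(0)\le C$ by Sobolev embedding, and
\[
\dot E=2\RE(\d_tu\mid Hu+hu)
=-\RE\int_M\nabla(\gamma u)\cdot\nabla\bar u-2\int_M(V+h)g|u|^2.
\]
Where $u\ne0$, write $\nabla u=(\xi+i\eta)u/|u|$ with $\xi=\nabla|u|$ and
$\eta$ real. Since $g\ge k$, $(sg)'\ge k$ and $0\le sk'\le2\si_2k$,
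\[
\RE\big(\nabla(\gamma u)\cdot\nabla\bar u\big)
=(sg)'|\xi|^2+g|\eta|^2-\frac{sk'}{\si_2}\,\xi\cdot\eta
\ge k(|\xi|-|\eta|)^2\ge0.
\]
The exceptional values of $s$ are harmless: $\nabla u=0$ a.e.\ where
$u=0$, and $\xi=0$ a.e.\ where $|u|\in\{1/n,n\}$. Therefore
\begin{equation}\label{eq:dotE}
\dot E\le-2\int_Mhg|u|^2.
\end{equation}

In cases (ii) and (iii), we have $h\ge-C$. Then $\dot E\le CD$ and
$(Hu\mid u)\le E+C\|u\|_{L^2}^2$, and \eqref{eq:D} gives the result.

In case (i), we use $h(s)\ge-|\lambda|s^{2\si_1}\mathbf 1_{s<n}$. Fix
$T>0$ and let $X=1+\sup_{[0,T]}\|u\|_\Sigma$. We claim that on $[0,T]$,
\begin{equation}\label{eq:claim}
\int_M|u|^{2\si_1+2}\lesssim X^{d\si_1},\qquad
\int_{|u|<n}|u|^{2\si_1}g|u|^2\lesssim X^{d\si_1}D.
\end{equation}
For $d=1$, both bounds follow from \eqref{eq:GN1}. For $d=2$, the first
one follows from \eqref{eq:GN2}. In the second one, the region $|u|\le2$
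contributes $O(D)$. On the remaining region, $|u|\le2\rho$, where
$\rho=(\min(|u|,n)-1)_+$. As $\|\rho\|_{H^1}\le\|u\|_{H^1}$,
\eqref{eq:GN2} bounds its contribution by a multiple of
\[
\int_M\rho^{2\si_1}\big(a\rho^{2\si_2+2}+b\rho^{2-\alpha}\big)
\lesssim X^{2\si_1}\int_M\big(a\rho^{2\si_2+2}+b\rho^{2-\alpha}\big)
\le X^{2\si_1}D.
\]
This proves the claim. Now \eqref{eq:D}, \eqref{eq:dotE} and
\eqref{eq:claim} yield
\[
(Hu\mid u)\le E+C\int_M|u|^{2\si_1+2}\le CX^{d\si_1}\quad\text{on }[0,T].
\]
Hence $X^2\le CX^{d\si_1}$ with $C$ independent of $T$, and $X$ is
bounded because $d\si_1<2$.
\end{proof}

\subsection{Passing to the limit}

The three functions
\[
f_n(|u_n|)u_n,\qquad k_n(|u_n|)u_n,\qquad F_n=\max(|u_n|,1/n)^{-\alpha}u_n
\]
are $O(|u_n|^{1-\alpha}+|u_n|^P)$, uniformly in $n$. By
Lemma~\ref{lem:G}, $\d_tu_n$ is bounded in $L^\infty(\R_+;\Sigma^*)$, so
\[
\|u_n(t)-u_n(t')\|_{L^2}^2
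\le\|u_n(t)-u_n(t')\|_{\Sigma}\|u_n(t)-u_n(t')\|_{\Sigma^*}\le C|t-t'|.
\]
By the Arzel\`a--Ascoli theorem, a subsequence converges in
$C([0,T];L^2)$ for every $T$, and almost everywhere, to some
$u\in C(\R_+;L^2)\cap L^\infty(\R_+;\Sigma)$ with $u(0)=u_0$.

By Lemma~\ref{lem:G} again, we may assume that the three functions above
converge weakly in $L^2_{\rm loc}(\R_+\times M)$. A weak limit agrees
a.e.\ with the pointwise limit wherever the latter exists. The limits are
thus $\lambda|u|^{2\si_1}u$, $a|u|^{2\si_2}u$, and a function $F$ equal
to $u/|u|^\alpha$ where $u\ne0$. The bound $|F_n|\le|u_n|^{1-\alpha}$
shows that $F$ is as in Definition~\ref{def:weak} where $u=0$. So $u$ is
a weak solution, and the existence part of Theorem~\ref{theo:exist} is
proved.

\section{The $L^\infty$ estimate and uniqueness}\label{sec:Linfty}

From now on, $u$ is any weak solution and $m(t)=\|u(t)\|_{L^2}$.
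Constants may depend on $\|u\|_{L^\infty(\R_+;\Sigma)}$, but not on time
or on the frequency $N$.

\subsection{Linear estimates}

Let $d=2$. Set $L=H$ if $M=\R^2$, and $L=1-\frac12\Delta$ if $M$ is
compact. For $N=1,2,4,\dots$, let $\Pi_N=\mathbf 1_{[N^2,4N^2)}(L)$.
These projectors have finite rank, extend to $\Sigma^*$, and add up to
the identity. If $\phi$ is in the range of $\Pi_N$, then
\begin{equation}\label{eq:bern}
\|\phi\|_{\Sigma^2}\lesssim N^2\|\phi\|_{L^2},\quad\text{and on }\R^2,\quad
\|\langle x\rangle^s\phi\|_{L^2}\lesssim N^s\|\phi\|_{L^2}\quad(0\le s\le2).
\end{equation}
The second bound follows from the first one by H\"older inequality.

We quote two linear Strichartz estimates. For the harmonic oscillator,
\[
\|e^{-itH}\phi\|_{L^4([0,1]\times\R^2)}\le C\|\phi\|_{L^2}
\]
(see \cite{Fujiwara} and \cite[Section~9.2]{CazCourant}). On a compact
surface, by \cite[Proposition~2.9]{BGT}, for each
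$\chi\in C_c^\infty(\R)$ there are $\beta,C>0$ such that
\[
\|e^{it\Delta}\chi(N^{-2}\Delta)\phi\|_{L^4(J\times M)}\le C\|\phi\|_{L^2}
\]
for all $N\ge1$ and all intervals $J$ of length at most $\beta/N$. Take
$\chi=1$ on $[-8,0]$, so that $\chi(N^{-2}\Delta)\Pi_N=\Pi_N$, and use a
bounded number of such intervals. In both geometries, we obtain
\begin{equation}\label{eq:str}
\|e^{-itL}\Pi_N\phi\|_{L^4([0,1/N]\times M)}\lesssim\|\phi\|_{L^2}.
\end{equation}

\subsection{The main estimate}

\begin{proposition}\label{prop:key}
Let $d=1$ or $2$. There is a measurable function $B\ge1$ with
$\sup_{t\ge0}\int_t^{t+1}B<\infty$ such that, for every
$\theta\in(0,1/31]$,
\begin{equation}\label{eq:key}
\|u(t)\|_{L^\infty}\le C_\theta\big(m(t)B(t)^5\big)^\theta
\quad\text{for almost all }t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
If $d=1$, take $B=1$ and use \eqref{eq:GN1}. Let $d=2$ and $u_N=\Pi_Nu$.
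Since $u$ is bounded in $\Sigma$, we have
$\|u_N\|_{L^2}\lesssim N^{-1}$ and $\|u_N\|_{H^2}\lesssim N$. Moreover,
\[
i\d_tu_N=Lu_N+\Pi_NS,\qquad S=G(u)+(H-L)u.
\]
By Lemma~\ref{lem:G}, $w^{-1}S\in L^\infty(\R_+;L^2)$. Hence, by
\eqref{eq:bern} and duality,
\begin{equation}\label{eq:source}
\|\Pi_NS\|_{L^\infty(\R_+;L^2)}\lesssim N^{1/8}.
\end{equation}
On an interval $J=[t_0,t_0+1/N]$, Duhamel's formula, Minkowski
inequality and \eqref{eq:str} give
\[
\|u_N\|_{L^4(J\times M)}\lesssim\|u_N(t_0)\|_{L^2}+\int_J\|\Pi_NS\|_{L^2}
\lesssim N^{-7/8}.
\]
A unit interval consists of $N$ such intervals. By \eqref{eq:GN3} with
$q=4$,
\[
\int_t^{t+1}\|u_N\|_{L^\infty}^6\lesssim N^2\int_t^{t+1}\|u_N\|_{L^4}^4
\lesssim N^2\cdot N\cdot N^{-7/2}=N^{-1/2}.
\]
Therefore $B=1+\sum_NN^{1/4}\|u_N\|_{L^\infty}^6$ has the required
integrability.

Next, \eqref{eq:GN3} with $q=2$ and \eqref{eq:bern} give
$\|u_N\|_{L^\infty}\lesssim N\|u_N\|_{L^2}$. We thus have three bounds:
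\[
\|u_N\|_{L^\infty}\lesssim Nm,\qquad
\|u_N\|_{L^\infty}\le N^{-1/24}B^{1/6},\qquad
\|u_N\|_{L^\infty}\lesssim1.
\]
Their geometric mean with weights $\theta$, $30\theta$ and $1-31\theta$
is $\|u_N\|_{L^\infty}\lesssim N^{-\theta/4}(mB^5)^\theta$. Summing over
the dyadic integers $N$ yields \eqref{eq:key}.
\end{proof}

Given $p>0$, choose $\theta$ so small that $5p\theta\le1$. Since
$B\ge1$, we get
\begin{equation}\label{eq:Lp}
\|u(t)\|_{L^\infty}^p\lesssim m(t)^{p\theta}B(t).
\end{equation}
In particular, $\|u\|_{L^\infty}^p$ is integrable on bounded time
intervals.

\subsection{Uniqueness}

As in \cite{CaGa11,CaOz15}, we use the monotonicity of the damping. For
$\zeta\in\C\simeq\R^2$, every admissible value of
$a|\zeta|^{2\si_2}\zeta+b\zeta/|\zeta|^\alpha$ is a subgradient of the
convex function
$\frac{a}{2\si_2+2}|\zeta|^{2\si_2+2}+\frac{b}{2-\alpha}|\zeta|^{2-\alpha}$,
including when $\alpha=1$ and $\zeta=0$. So the damping terms contribute
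non-positively to $\IM(G(u)-G(v)\mid u-v)$, and only the term in
$\lambda$ has to be estimated:
\begin{equation}\label{eq:mono}
\IM\big(G(u)-G(v)\mid u-v\big)
\le C\big(\|u\|_{L^\infty}^{2\si_1}+\|v\|_{L^\infty}^{2\si_1}\big)\|u-v\|_{L^2}^2,
\end{equation}
with $C=C(\lambda,\si_1)$. If $u$ and $v$ are weak solutions, the left
hand side equals $\frac12\frac{d}{dt}\|u-v\|_{L^2}^2$, by
\eqref{eq:chain}. Gronwall lemma gives
\begin{equation}\label{eq:stab}
\|u(t)-v(t)\|_{L^2}\le\|u(0)-v(0)\|_{L^2}
\exp\Big(C\int_0^t\big(\|u\|_{L^\infty}^{2\si_1}+\|v\|_{L^\infty}^{2\si_1}\big)\Big).
\end{equation}
The integral is finite by \eqref{eq:Lp}. This completes the proof of
Theorem~\ref{theo:exist}.

\section{Exponential decay and finite time extinction}

\subsection{Proof of Theorem~\ref{theo:two}~(1)}

With $q=2-\alpha$ and $s=\alpha$, \eqref{eq:GN2} gives
$m^2\lesssim\int_M|u|^{2-\alpha}$. Then \eqref{eq:mass} implies
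$\frac{d}{dt}m^2\le-2Cm^2$ for some $C>0$, hence $m(t)\le m(0)e^{-Ct}$.

\subsection{Proof of Corollary~\ref{cor:one} and of
Theorem~\ref{theo:two}~(2)}

Let $\alpha>0$ and $\theta=1/31$. As long as $m>0$, \eqref{eq:mass} and
\eqref{eq:key} give, almost everywhere,
\[
\frac{d}{dt}m^2\le-2b\,\frac{m^2}{\|u\|_{L^\infty}^\alpha}
\le-c\,\frac{m^{2-\alpha\theta}}{B^{5\alpha\theta}},
\qquad\text{hence}\qquad
\frac{d}{dt}m^{\alpha\theta}\le-\frac{c'}{B},
\]
with $c,c'>0$. Here we used $B\ge1$ and $5\alpha\theta\le1$. By
Cauchy--Schwarz inequality,
\[
\int_t^{t+1}\frac1B\ge\Big(\int_t^{t+1}B\Big)^{-1}\ge\frac1C.
\]
So the non-negative quantity $m^{\alpha\theta}$ decreases by at least
$c'/C$ on each unit interval where it is positive. It must therefore
reach zero in finite time, and it stays there since $m$ is
non-increasing.

\begin{remark}\label{rem:alpha}
If $\alpha=0$, then \eqref{eq:mass} gives
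$\frac{d}{dt}m^2\ge-2(b+a\|u\|_{L^\infty}^{2\si_2})m^2$. In view of
\eqref{eq:Lp}, no solution with $u_0\ne0$ vanishes in finite time.
\end{remark}

\section{Second order estimate}

It remains to prove Theorem~\ref{theo:two}~(3), which has played no role
so far. Let $d=2$ and $u_0\in\Sigma^2$; constants may now depend on
$\|u_0\|_{\Sigma^2}$. Like \cite{CaGa11,CaOz15}, we follow Kato
\cite{Kato87} and estimate $\d_tu$ first. We do so with difference
quotients, as is customary for monotone operators \cite{Br73}.

\subsection{The time derivative}

Since $\Sigma^2\subset L^1\cap L^\infty$, Lemma~\ref{lem:G} shows that
$\psi_0=Hu_0+G(u_0)$ belongs to $L^2$ (take $F=0$ where $u_0=0$). The
function $z=u-u_0$ solves
\[
i\d_tz=Hz+G(u)-G(u_0)+\psi_0,\qquad z(0)=0.
\]
By \eqref{eq:chain} and \eqref{eq:mono},
\[
\frac12\frac{d}{dt}\|z\|_{L^2}^2
\le C\big(\|u\|_{L^\infty}^{2\si_1}+\|u_0\|_{L^\infty}^{2\si_1}\big)\|z\|_{L^2}^2
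+\|\psi_0\|_{L^2}\|z\|_{L^2}.
\]
Gronwall lemma yields $\|u(\tau)-u_0\|_{L^2}\le C\tau$ for
$0\le\tau\le1$. On the other hand, by \eqref{eq:Lp} and the exponential
decay of $m$, there is $c>0$ such that
\[
\int_0^\infty\|u\|_{L^\infty}^{2\si_1}
\lesssim\sum_{j\ge0}e^{-cj}\int_j^{j+1}B<\infty.
\]
Applying \eqref{eq:stab} with $v=u(\cdot+\tau)$, we obtain
$\|u(t+\tau)-u(t)\|_{L^2}\le C\tau$ for all $t\ge0$ and $0\le\tau\le1$.
Hence $\d_tu\in L^\infty(\R_+;L^2)$.

\subsection{From time regularity to space regularity}

Since $Hu=i\d_tu-G(u)$, it suffices to show that
$G(u)\in L^\infty(\R_+;L^2)$. If $M$ is compact, this is
Lemma~\ref{lem:G}. If $M=\R^2$, the same lemma reduces the question to an
$L^1$ bound for $u$. By \eqref{eq:source},
\[
N^2\|u_N\|_{L^2}\le\|Hu_N\|_{L^2}
\le\|\d_tu\|_{L^2}+\|\Pi_NS\|_{L^2}\lesssim N^{1/8}.
\]
Then Cauchy--Schwarz inequality and \eqref{eq:bern} give, uniformly in
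time,
\[
\|u\|_{L^1}\lesssim\sum_N\|\langle x\rangle^{3/2}u_N\|_{L^2}
\lesssim\sum_NN^{3/2-15/8}<\infty.
\]
Thus $u\in L^\infty(\R_+;\Sigma^2)$, and Theorem~\ref{theo:two} is
proved.

\end{document}
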